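\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hC}{\hat C}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Sparse Hopfield network reconstruction at the information-theoretic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a sparse Hopfield network of $N$ neurons can be
reconstructed from $M=s\ln N$ independent equilibrium samples, everywhere in
its paramagnetic phase. The smallest achievable number of misclassified
couplings is first proportional to $N$, with a coefficient that is a staircase
function of $s$. It then falls as $N^{\gamma(s)+o(1)}$ with an explicit
exponent, and it is bounded beyond an explicit threshold. The optimal root
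mean squared error is obtained in the same way. These limits bind every method
with access to the full samples. They are attained from pairwise correlations
alone, in time $O(N^2\ln N)$, by a procedure based on the Bethe approximation
with $\ell_0$ regularization. After a correction on short loops, $O(\ln N)$
samples give exact reconstruction with probability tending to one, and the
constant is optimal when the couplings are moderately weak. The proofs rest on
showing that the Bethe approximation holds uniformly over all small sets of
neurons, up to the retrieval and spin glass lines.
\end{abstract}

\maketitle

\section{Introduction}

In the inverse Ising problem one observes $M$ independent configurations
$\sigma^1,\dots,\sigma^M\in\{\pm1\}^N$ drawn from
\begin{equation}\label{ising}
\mu(\sigma)\propto\exp\Big[\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big],
\end{equation}
and asks for the couplings. Mean field methods are attractive because they need
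only the first two moments of the data. Huang~\cite{Huang} added an $\ell_1$
penalty to the Bethe approximation~\cite{Ricci,Berg} in order to reconstruct
the sparse Hopfield network. His simulations show that the penalty lowers both
the root mean squared (rms) error and the misclassification rate. Its best
strength scales as $M^{-\nu}$, with $\nu\simeq0.50$ and $\nu\simeq0.27$
respectively. That method inverts the empirical correlation matrix, which is
singular for $M<N$. It has no performance guarantee, and it leaves open how
small the two errors can be.

Earlier rigorous work gives the order of the sample size under various
restrictions. Interaction screening~\cite{Vuffray} and multiplicative
weights~\cite{KM} work at every temperature. They use full configurations, or
moments whose order grows with the total coupling per spin~\cite{Jaya}, and
their bounds are exponential in the largest degree. On the sparse Hopfield
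network this gives $\exp[O(\ln N/\ln\ln N)]$ samples. Anandkumar \emph{et
al.}~\cite{ATHW} obtained $O(\ln N)$ samples on Erd\H{o}s--R\'enyi graphs of
mean degree $l$, using four-spin marginals and time $O(N^4)$. They require
$l\tanh J_{\max}<1$, which in general is a small part of the paramagnetic
phase, and their lower bound does not match in the constant. For random regular
graphs with uniform couplings, Meng, Obuchi and Kabashima proved consistency of
the Lasso in the paramagnetic phase~\cite{MOK2} and predicted its sample
complexity by the replica method~\cite{MOK1}. Error exponents are known for the
Chow--Liu algorithm on trees and forests~\cite{CL,TATW,TAW,TTZ}, and sharp
thresholds are known for hidden sparse graphs whose edge weights are observed
with independent noise~\cite{HL}. We know of no matching upper and lower bounds
for either error of Ref.~\cite{Huang} on a frustrated random network.

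This work has two parts. (1) We prove that the Bethe approximation is accurate
simultaneously for all small sets of neurons, in the whole paramagnetic phase
(Proposition~\ref{local}). Accuracy at a typical neuron would not suffice,
since reconstruction involves all $N^2$ pairs. (2) We find the optimal
misclassification rate and rms error for $M=s\ln N$, and attain them from
pairwise correlations (Theorems~\ref{stair}--\ref{exact}).
Section~\ref{model} defines the model. Section~\ref{method} gives the inference
procedure and proves Proposition~\ref{local}. Section~\ref{results} states,
proves and discusses the theorems, and Sec.~\ref{concl} concludes.

\section{Sparse Hopfield model}\label{model}

Fix the number of patterns $P$, the mean connectivity $l$ and the inverse
temperature $\beta=1/T$, and put $b=\beta/l$. Each neuron carries an
independent uniform vector $\xi_i\in\{\pm1\}^P$. The variables
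$l_{ij}\in\{0,1\}$ are independent with mean $p=l/(N-1)$. With the temperature
absorbed, the couplings are
\begin{equation}
J_{ij}=b\,l_{ij}\,\xi_i\cdot\xi_j .
\end{equation}
Let $G$ be the graph of nonzero couplings and
$t_{ij}=\tanh(b\,\xi_i\cdot\xi_j)$. Let $\cJ$ be the finite set of possible
positive couplings, and put
\[
J_1=\min\cJ,\qquad t_1=\tanh J_1,\qquad u=\tanh(bP).
\]
Write $t=\tanh(b\sum_{k=1}^P\eta_k)$, where the $\eta_k$ are independent
uniform signs. Unless stated otherwise we assume
\begin{equation}\label{para}
\kappa_{\rm R}=l\,\E[\eta_1t]<1,\qquad \kappa_{\rm SG}=l\,\E[t^2]<1 .
\end{equation}
The curves $\kappa_{\rm R}=1$ and $\kappa_{\rm SG}=1$ are the retrieval and
spin glass lines found by Wemmenhove and Coolen~\cite{WC}, so
Eq.~(\ref{para}) is the whole paramagnetic phase. For large $l$ at fixed load
$\alpha=P/l$ it reads $T>\max(1,\sqrt\alpha)$, whereas the condition $lu<1$ of
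Ref.~\cite{ATHW} reads $T>\alpha l$.

Magnetizations vanish by symmetry. We write
$C_{ij}=\langle\sigma_i\sigma_j\rangle$ and
$\hC_{ij}=M^{-1}\sum_a\sigma^a_i\sigma^a_j$, and take
$M=\lceil s\ln N\rceil$ with $s$ fixed. An estimator $\hat J$ knows
$l,P,\beta$, but neither the patterns nor the graph. Its errors are
\begin{equation}
\cN_1=\#\{i<j:\sgn\hat J_{ij}\ne\sgn J_{ij}\},\qquad
\cN_2=\#\{i<j:\hat J_{ij}\ne J_{ij}\},
\end{equation}
with $\sgn0=0$. The misclassification rate of Ref.~\cite{Huang} is
$\cN_1/\binom N2$. The rms error $\Delta_J$ over all pairs satisfies
$N^2\Delta_J^2\asymp\cN_2$ when $\hat J$ takes values in $\pm\cJ\cup\{0\}$.
Rounding an arbitrary estimator to this set at most doubles $\Delta_J$, so
$\cN_2$ determines the order of the optimal rms error.

The abbreviation w.h.p.\ means with probability tending to one as
$N\to\infty$, over patterns, graph and samples. We use standard facts on small
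subgraphs of random graphs~\cite{JLR} and on large deviations~\cite{CT}. The
relative entropy between two signs with means $x$ and $y$ is
\[
D(x\|y)=\frac{1+x}2\ln\frac{1+x}{1+y}+\frac{1-x}2\ln\frac{1-x}{1-y}.
\]

\section{Bethe approximation with $\ell_0$ regularization}\label{method}

\subsection{Inference procedure}

At zero magnetization, the Bethe approximation to the logarithm of the
partition function is $N\ln2+\sum_{i<j}\ln\cosh J_{ij}$. Each edge has prior
probability of order $1/N$. This suggests the regularized cost
\begin{equation}\label{cost}
-\sum_{i<j}\big[J_{ij}\hC_{ij}-\ln\cosh J_{ij}\big]+\lambda\|J\|_0,
\qquad \lambda=\frac{\ln N}{M}\simeq\frac1s .
\end{equation}
A coupling of the weakest size lowers this cost when $|\hC_{ij}|$ exceeds
\begin{equation}\label{xs}
x_s=\frac{1/s+\ln\cosh J_1}{J_1}.
\end{equation}
Equation~(\ref{cost}) is meaningful only for locally tree-like networks, so
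short loops need separate treatment. This motivates the following procedure,
whose parameters $x,y,K,L$ do not depend on $N$. We call one pair
\emph{stronger} than another if its $|\hC|$ is strictly larger.

\begin{enumerate}
\item \emph{Threshold.} Let $H$ be the graph of pairs with $|\hC_{ij}|\ge x$.
\item \emph{Prune.} Delete, simultaneously, every edge of $H$ whose ends are
joined in $H$ by a path of at most $K$ stronger edges. Call the result
$\hat G$.
\item \emph{Round.} On $\hat G$, let $\hat J_{ij}$ maximize
$J\hC_{ij}-\ln\cosh J$ over $J\in\pm\cJ$. Elsewhere put $\hat J_{ij}=0$.
\item \emph{Correct loops.} Flag each path $v_0v_1\dots v_n$ of $\hat G$ with
$2\le n\le K^2$ for which
\[
\hat\Gamma=\hC_{v_0v_n}-\hC_{v_0v_1}\hC_{v_1v_n}
\]
has $|\hat\Gamma|\ge y$. Let $S$ be the ball of radius $2L$ about $v_0$ in
$\hat G$. If $|S|\le\ln\ln N$, replace the couplings inside $S$ by the
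minimizer of $\ln Z_S(J')-\sum_{i<j\in S}J'_{ij}\hC_{ij}$ with entries in
$\pm\cJ\cup\{0\}$. Here $Z_S$ is the exact partition function of the spins
in $S$.
\end{enumerate}

Steps 1 and 2 are a local form of the thresholded Chow--Liu
algorithm~\cite{CL,TAW}. Local spanning trees were used for graphs of large
girth in Ref.~\cite{AV}. Step 4 is needed only for Theorem~\ref{exact}(iii).

\subsection{Validity of the Bethe approximation}

\begin{proposition}\label{local}
Assume Eq.~(\ref{para}). W.h.p., every set $S$ of at most $\ln\ln N$ neurons
lies in a set $V$ with the following properties. Each component of the subgraph
of $G$ induced on $V$ has at most one cycle. The marginal of $\mu$ on $V$ is
within total variation $o(1)$, uniformly in $S$, of the Ising measure on $V$
with the same couplings and no fields.
\end{proposition}

The proof compares the network with a planted model, as is done for diluted
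spin glasses in Ref.~\cite{CEJKK}; see also Ref.~\cite{GT}. The first part is
in the spirit of Talagrand's lower tail bound for the Sherrington--Kirkpatrick
partition function~\cite{Tal}. Throughout this proof, ``graph'' refers to all
pairs with $l_{ij}=1$, and $\E_\sigma$ is the uniform average over spins.

\emph{Part 1: the partition function is not small.} Put
\[
w(\sigma)=\prod_{i<j}(1+l_{ij}t_{ij}\sigma_i\sigma_j),\qquad Z=\E_\sigma w(\sigma),
\]
so that $\mu=w/(2^NZ)$. The matrices $A_{ij}=pt_{ij}$ and $B_{ij}=pt_{ij}^2$,
diagonals included, have rank at most $2^P$. As the frequencies of the vectors
$\xi_i$ tend to $2^{-P}$, the eigenvalues of $A$ tend to zero or to
$l\,\E[t\prod_{k\in I}\eta_k]$, $I\subseteq\{1,\dots,P\}$. These are at most
$\kappa_{\rm R}$ in absolute value, since $t$ is odd and increasing in each
$\eta_k$. The row sums of $B$ tend to $\kappa_{\rm SG}$. Hence there is a
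constant $\kappa<1$ such that w.h.p.\ $\|A\|,\|B\|\le\kappa$. Fix such
patterns, and let $\E$ average over the graph.

For a symmetric matrix $Q$ with $\|Q\|<1$,
\begin{equation}\label{gauss}
\E_\sigma e^{\sigma^{\top}Q\sigma/2}\le(1-\|Q\|)^{-\operatorname{rank}Q/2}.
\end{equation}
To see this, replace $Q$ by its positive part, linearize with a Gaussian
vector, and use $\cosh z\le e^{z^2/2}$. Independence of the edges and
$\ln(1+z)=z+O(z^2)$ give, with $\rho_i=\sigma_i\tau_i$,
\begin{equation}\label{moments}
\E w(\sigma)=e^{\sigma^{\top}A\sigma/2+O(1)},\qquad
\E w(\sigma)w(\tau)=e^{(\sigma^{\top}A\sigma+\tau^{\top}A\tau+\rho^{\top}B\rho)/2+O(1)}.
\end{equation}
Since $\E_\sigma|\sigma^{\top}A\sigma|\le2^P$, the set
$\Omega=\{\sigma:|\sigma^{\top}A\sigma|\le2^{P+1}\}$ contains at least half of
all configurations. With $\theta=(1-\kappa)/2$, define
\[
Z_\Omega=\E_\sigma[1_\Omega w],\qquad
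Y=\E_{\sigma,\tau}\big[1_\Omega(\sigma)1_\Omega(\tau)w(\sigma)w(\tau)
e^{\theta(\sigma\cdot\tau)^2/2N}\big].
\]
By Eqs.~(\ref{gauss}) and (\ref{moments}), $\E Z_\Omega$ is bounded below and
$\E Z_\Omega^2\le\E Y=O(1)$. The Paley--Zygmund inequality gives
$\Pr(Z_\Omega\ge c)\ge c$ for some constant $c>0$.

Let $X=\max(0,-\ln Z_\Omega)$, and let $c_{ij}$ be the correlations under $\mu$
conditioned on $\Omega$. Jensen's inequality gives
\[
\frac{\theta}{2N}\sum_{i,j}c_{ij}^2\le\ln\frac{Y}{Z_\Omega^2}\le Y+2X .
\]
Adding an absent edge $e$ multiplies $Z_\Omega$ by $1+t_ec_e$. It therefore
changes $F=\sqrt{1+X}$ by at most $|c_e|/[(1-u)F]$. By the Efron--Stein
inequality,
\[
\operatorname{Var}F\le\frac{p}{(1-u)^2}\,\E\sum_e\frac{c_e^2}{F^2}
\le O(1)\,\E\frac{Y+2X}{1+X}=O(1).
\]
As $F$ is bounded with probability at least $c$, we get $\E F^2=O(1)$. Hence
$Z\ge Z_\Omega\ge1/N$ w.h.p.

\emph{Part 2: cavity fields on a random tree.} Take a Galton--Watson tree with
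Poisson$(l)$ offspring and independent edge weights distributed as $t$. The
root spin is uniform, and a child agrees with its parent with probability
$(1+t)/2$. Let $\tanh h_d$ be the mean of the root spin given the weighted tree
and the spins at depth $d$. Put $U_d=\artanh(t\tanh h_d)$ with $t$ independent
of $h_d$. Then $U_d$ is symmetric, $|U_d|\le bP$ and $|U_d|\le|t||h_d|$. Given
that the root spin is $+1$, the field $h_{d+1}$ is a sum of Poisson$(l)$
independent terms, each with the law of $U_d$ reweighted by $1+\tanh U_d$.

First, $\E\tanh^2h_d\le\kappa_{\rm SG}^d$, as in Ref.~\cite{EKPS}. Indeed, the
mean squared magnetization is subadditive over branches. For two branches it is
the average of $(m_1+m_2)^2/(1+m_1m_2)$ over independent symmetric branch
magnetizations $m_1,m_2$. Averaging over the sign of $m_2$ turns this into
$(m_1^2+m_2^2-2m_1^2m_2^2)/(1-m_1^2m_2^2)\le m_1^2+m_2^2$.

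Next let $f_d(\theta)=\E\cosh(\theta h_d)-1$. The symmetric part of
$(1+\tanh U)e^{\pm\theta U}$ is $\cosh((\theta\pm1)U)/\cosh U$. So for
$\theta\ge0$ the compound Poisson formula gives
\begin{equation}\label{rec}
1+f_{d+1}(\theta)\le\exp\big\{l\,\E[\cosh((\theta+1)U_d)-1]\big\}.
\end{equation}
Choose $\zeta>1$ with $\zeta u\le1$ and $\zeta^2\kappa_{\rm SG}<1$. Choose
$\delta_0>0$ with $e^{\zeta^2\kappa_{\rm SG}\delta_0}\le1+\delta_0$. Since
$\cosh(az)-1\le a^2(\cosh z-1)$ for $|a|\le1$, Eq.~(\ref{rec}) shows that for
$\theta\ge1$
\[
f_d(\theta)\le\delta_0\quad\Longrightarrow\quad f_{d+1}(\zeta\theta-1)\le\delta_0 .
\]
The sequence $\theta_n=\zeta^n+1/(\zeta-1)$ obeys
$\theta_{n+1}=\zeta\theta_n-1$. The variables $U_d$ are bounded and tend to
zero in probability, so Eq.~(\ref{rec}) gives $f_{d_0}(\theta_0)\le\delta_0$
for some $d_0$. Hence $f_{d_0+n}(\theta_n)\le\delta_0$ for all $n$. With
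$r=\lceil(\ln\ln N)^2\rceil$ and $N$ large, Markov's inequality yields
\begin{equation}\label{tail}
\Pr\big(|h_r|>(\ln N)^{-2}\big)\le e^{-(\ln N)^2}.
\end{equation}

\emph{Part 3: cavity fields in the network.} Suppose that, after neuron $i$ is
removed, the ball of radius $r$ about $j$ is a tree with at most $\sqrt N$
vertices. Let $h_{j\setminus i}(\sigma)$ be the field induced on $j$, within
this tree, by the spins at depth $r$. Let $\mathcal E$ be the event that
$|h_{j\setminus i}|>(\ln N)^{-2}$ for some such pair.

In the planted law $\Pr^*$, the labels $(\xi_i,\sigma_i)$ are independent and
uniform. Given the labels, edges are present independently with probabilities
$p(1+t_{ij}\sigma_i\sigma_j)/(1+pt_{ij}\sigma_i\sigma_j)$. We bound the
probability that the ball is a given labeled tree with $m\le\sqrt N$ vertices,
$m'$ of them at depth less than $r$. There are at most $N^{m-1}$ ways to name
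its vertices. Each tree edge has probability
$(l/N)(1+t_{vv'}\sigma_v\sigma_{v'})(1+O(1/N))$. Averaged over its own label,
each outside vertex avoids the $m'$ inner vertices with probability
$1-m'p+O(m^2/N^2)$, so these vertices together contribute
$e^{-lm'+O(m^2/N)}$. The probability is thus at most $O(1)$ times the
corresponding probability for the Poisson tree, whose weights and spins have
the law of Part 2. By Eq.~(\ref{tail}),
$\Pr^*(\mathcal E)=O(N^2e^{-(\ln N)^2})$.

For the patterns fixed in Part 1, take $q\in(1,1/\kappa)$. H\"older's
inequality and Eqs.~(\ref{gauss}) and (\ref{moments}) give
\[
\E[Z\mu(\mathcal E)]
=\E_\sigma\big[\E w(\sigma)\,{\Pr}^*(\mathcal E\mid\xi,\sigma)\big]
\le O(1)\,{\Pr}^*(\mathcal E\mid\xi)^{1-1/q}.
\]
The average of the right side over patterns is smaller than every power of
$1/N$. Together with Part 1, this gives $\mu(\mathcal E)\le1/N$ w.h.p.

\emph{Part 4: construction of $V$.} By first moment bounds, w.h.p.\ all degrees
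are at most $\ln N$, and no subgraph on at most $(\ln\ln N)^4$ vertices has
more edges than vertices. Start with $V=S$ and run a breadth-first search from
$V$ to depth $r+1$. Suppose some edge between explored vertices lies neither
inside $V$ nor in the search forest. Then add to $V$ the two search paths
leading to its ends, and repeat. Each round adds at most $2r+2$ vertices and
lowers the number of vertices minus edges of $V$ by at least one. So there are
at most $|S|$ rounds, $|V|\le|S|(2r+3)$, and each component of $V$ has at most
one cycle.

At the end, the explored region consists of $V$ and disjoint trees, each
attached by one edge and of size less than $\sqrt N$. Condition on all spins at
distance at least $r+1$ from $V$. The law on $V$ is then the Ising measure on
$V$ with fields $\sum_j\artanh(t_{ij}\tanh h_{j\setminus i})$, summed over
neighbors $j\notin V$ of $i$. Outside $\mathcal E$, the absolute values of all
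these fields sum to at most $|V|/\ln N=o(1)$. Averaging over the conditioning
proves the proposition. \hfill$\square$

\section{Results and discussions}\label{results}

\subsection{Optimal errors and sample thresholds}

Below, ``every estimator'' means every function of the full samples, with no
limit on computation. Our procedure uses only $\hC$. In all three theorems $K$
is a sufficiently large constant, and the running time is $O(N^2\ln N)$ w.h.p.

\begin{theorem}\label{stair}
Suppose $sD(\tanh J\|0)\ne1$ for all $J\in\cJ$, and put
\[
\phi(s)=\frac l2\Pr\big[t\ne0,\ sD(t\|0)<1\big].
\]
Steps 1--3 with a suitable $x$ give $\cN_1\le\cN_2\le(\phi(s)+o(1))N$ w.h.p.
Every estimator has $\cN_1\ge(\phi(s)-o(1))N$ w.h.p.
\end{theorem}

The last step of this staircase is at $s_0=1/D(t_1\|0)$. Beyond it, three kinds
of mistake compete. An edge can be missed or invented, one of its ends can be
moved to a neighbor, or its value can be misjudged. For $s>s_0$ we have
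$0<x_s<t_1$, and we define
\begin{align}
\gamma_{\rm det}(s)&=1-sD(x_s\|t_1)=2-sD(x_s\|0),\label{gdet}\\
E_{\rm mov}&=-\ln\Big[1-\frac{1-u}2\Big(1-\frac1{\cosh J_1}\Big)\Big],\\
E_{\rm val}&=\min_{J\ne J'\in\cJ}\ \max_{0\le\theta\le1}\
\ln\frac{(\cosh J)^{\theta}(\cosh J')^{1-\theta}}{\cosh(\theta J+(1-\theta)J')},
\end{align}
with $E_{\rm val}=\infty$ if $|\cJ|=1$. The two forms of Eq.~(\ref{gdet}) agree
because $D(x\|0)-D(x\|t_1)=J_1x-\ln\cosh J_1$. For equal couplings,
$E_{\rm mov}$ is the known error exponent for trees~\cite{TATW,TTZ}, and the
three-spin confusion behind it also appears in Ref.~\cite{BK}. Put
\begin{equation}
\gamma_1(s)=\max\{\gamma_{\rm det}(s),\,1-sE_{\rm mov}\},\qquad
\gamma_2(s)=\max\{\gamma_1(s),\,1-sE_{\rm val}\}.
\end{equation}
These functions decrease strictly from the value $1$ at $s_0$. Let
$s_{\rm det}$, $s_1^*$ and $s_2^*$ be the zeros of $\gamma_{\rm det}$,
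$\gamma_1$ and $\gamma_2$.

\begin{theorem}\label{expo}
Let $m\in\{1,2\}$, $s_0<s<s_m^*$ and $\epsilon>0$. Steps 1--3 with $x=x_s$ give
$\cN_m\le N^{\gamma_m(s)+\epsilon}$ w.h.p. Every estimator has
$\cN_m\ge N^{\gamma_m(s)-\epsilon}$ w.h.p.
\end{theorem}

In these ranges the optimal misclassification rate is therefore
$N^{\gamma_1(s)-2+o(1)}$, and the optimal rms error is
$N^{\gamma_2(s)/2-1+o(1)}$. For exact reconstruction we also need
\begin{equation}
y_1=\frac{t_1(1-u)}{1-ut_1^2},\qquad
y_2=\frac{t_1(1-u^2)^2}{(1+t_1u^2)^2},\qquad
s_{\rm loop}=\max\Big\{\frac4{y_1^2},\frac2{y_2^2}\Big\}.
\end{equation}

\begin{theorem}\label{exact}
Let $m\in\{1,2\}$.
(i) If $s<s_m^*$, every estimator has $\cN_m>0$ w.h.p.
(ii) If $s>s_m^*$, steps 1--3 with $x=x_s$ make $\cN_m$ bounded in probability,
and $\Pr(\cN_m=0)$ stays bounded away from zero.
(iii) If $s>\max(s_m^*,s_{\rm loop})$, steps 1--4 with suitable parameters give
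$\cN_m=0$ w.h.p.
(iv) If $u\le2/5$, then $s_{\rm loop}\le s_{\rm det}$, so the probability of
exact reconstruction jumps from zero to one at $M=s_m^*\ln N$.
\end{theorem}

\subsection{Performance of the procedure}\label{upper}

\emph{Local statistics.} For an edge $e=(ij)$ put
$\varepsilon_e=\sigma_i\sigma_j$, and for an edge set $F$ put
$t_F=\prod_{e\in F}t_e$. On a tree the $\varepsilon_e$ are independent with
means $t_e$. On a connected graph with a single cycle $O$, the high temperature
expansion gives
\begin{equation}\label{uni}
\Big\langle\prod_{e\in F}\varepsilon_e\Big\rangle=\frac{t_F+t_{F\triangle O}}{1+t_O}.
\end{equation}
Fix $K$, and then $L>K^2$. Call a cycle of $G$ \emph{short} if its length is at
most $L$. Call a path or an edge \emph{regular} if it shares no edge with a
short cycle. Let $W$ be the set of neurons within distance $3L$ of a short
cycle. Then $|W|$ is bounded in probability, and w.h.p.\ distinct short cycles
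are more than $10L$ apart. Proposition~\ref{local} and Eq.~(\ref{uni}) give the
following w.h.p.

\begin{itemize}
\item[(A)] Every pair at distance $d$ in $G$ has $|C_{ik}|\le c_0u^d+o(1)$,
where $c_0=2/(1-u^3)$.
\item[(B)] On every regular path of length at most $K^2$, the law of the
$\varepsilon_e$ is within a factor $1\pm\delta_L$ of the product law with means
$t_e$, and $\delta_L\to0$ as $L\to\infty$. Indeed, for $F$ in the path,
Eq.~(\ref{uni}) equals $t_F$ if $O$ shares no edge with $F$, and
$t_F+O(u^{L-K^2})$ otherwise.
\item[(C)] Near each short cycle, the empirical correlations between neurons of
$W$ are given by Eq.~(\ref{uni}) up to $o(1)$. Here we also use $M\to\infty$
and the bound on $|W|$.
\end{itemize}

Take $K$ so large that $\bar c=c_0u^{K+1}$ satisfies $\bar c<x$ and
$sD(x\|\bar c)>sD(x\|0)-1$. Below, $\epsilon>0$ can be made arbitrarily small
by increasing $L$. By (B), the probability of any event concerning $M$ samples
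on a regular path is at most $N^\epsilon$ times its value under the product
law. The number of paths of any bounded length is $O(N)$ in probability.

\emph{Failures.} We define five kinds of failure and bound their expected
numbers given the network.

(a) \emph{A pair at distance greater than $K$ lies in $H$.} Chernoff's bound
gives $\Pr(|\hC_{ik}|\ge x)\le2\exp[-MD(x\|\,|C_{ik}|)]$ when $|C_{ik}|<x$.
Apply (A) separately to the $O(N)$ pairs at distance in $(K,L]$ and to the
remaining pairs. The expected number is at most $N^{2-sD(x\|0)+\epsilon}$.

(b) \emph{A regular edge $e$ has $\hC_e\sgn J_e<x$.} Among edges with
$|t_e|=\tau>x$, the expected number is at most $N^{1-sD(x\|\tau)+\epsilon}$.

(c) \emph{A regular path from $i$ to $k$, of length between $2$ and $K$, has an
edge $e$ that is not stronger than $(ik)$.} By symmetry let $J_e>0$. Let
$\omega$ be the product of the other edge variables on the path, and let
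$\Sigma_\pm$ be the sum of $\varepsilon_e$ over the samples with $\omega=\pm1$.
Then $M\hC_e=\Sigma_++\Sigma_-$ and $M\hC_{ik}=\Sigma_+-\Sigma_-$. A failure
therefore forces $\Sigma_+\le0$ or $\Sigma_-\le0$. Under the product law
$|\E\omega|\le u$, so
\[
\Pr(\Sigma_\pm\le0)\le\E e^{-J_e\Sigma_\pm}
=\Big[1-\Pr(\omega=\pm1)\Big(1-\frac1{\cosh J_e}\Big)\Big]^M\le e^{-ME_{\rm mov}}.
\]
The expected number is at most $N^{1-sE_{\rm mov}+\epsilon}$.

(d) \emph{A regular edge is rounded to a wrong value of the right sign.} Step 3
is a likelihood test between finitely many biased signs. By Chernoff's bound
the expected number is at most $N^{1-sE_{\rm val}+\epsilon}$.

(e) \emph{A regular path of length between $2$ and $K^2$ has
$|\hat\Gamma|\ge y$.} Under the product law, $\sigma_{v_0}\sigma_{v_1}$ and
$\sigma_{v_1}\sigma_{v_n}$ are independent. Their empirical joint law is at
$\ell_1$ distance $|\hat\Gamma|$ from the product of its marginals. By
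Pinsker's inequality, its relative entropy from any product law is at least
$\hat\Gamma^2/2$. The method of types bounds the probability by
$(M+1)^4e^{-My^2/2}$, so the expected number is at most
$N^{1-sy^2/2+\epsilon}$.

\emph{Witness paths.} Let $(ik)\in H$ be a non-edge of $G$ that is not the pair
of a failure (a) or (c). We claim that $G$ has a path from $i$ to $k$ with at
most $K$ edges, all stronger than $(ik)$. The distance from $i$ to $k$ is at
most $K$. If a shortest path is regular, it is the required path.

Otherwise a shortest path runs along a short cycle. Let $a$ and $a'$ be the
products of the $t_e$ along the two arcs between its entry and exit points,
with $|a|\ge|a'|$, and put $\pi=aa'$. Let $z$ be the product along the rest of
the path. By (C),
\[
\hC_{ik}=z\,\frac{a+\pi/a}{1+\pi}+o(1).
\]
Take the path through the arc with product $a$. Its length is at most $K$,
since otherwise $|\hC_{ik}|\le\bar c+o(1)<x$. An edge $g$ of this path off the
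cycle has correlation $t_g$. Here $|t_g|\ge|z|$, while the fraction above is
smaller than one in absolute value. An edge $g$ on the arc has correlation
$(t_g+\pi/t_g)/(1+\pi)$. Here $|t_g|\ge|a|\ge\sqrt{|\pi|}$, and $|v+\pi/v|$ is
strictly increasing in $|v|$ on that range. In both cases $g$ has a strictly
larger limiting correlation than $(ik)$ in absolute value, because equality
would force $(ik)=g$. Only finitely many local configurations occur, so the
gaps exceed the $o(1)$ errors. This proves the claim.

\emph{Counting errors.} By the claim, step 2 deletes every non-edge that is not
the pair of a failure. Now suppose it deletes an edge $e$ of $G$, because of
some path in $H$. If no step of that path is the pair of a failure (a) or (c),
replace each non-edge on it by its witness path. This gives a walk in $G$
between the ends of $e$, with at most $K^2$ edges, all stronger than $e$. Hence
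\begin{equation}\label{weakest}
e\text{ is the strictly weakest edge of a cycle of }G\text{ of length at most }K^2+1.
\end{equation}
If instead some step is the pair of a failure, the first such step starts
within distance $K^2$ of $e$ in $G$. Degrees are at most $\ln N$, so each
failure causes at most $(\ln N)^{O(1)}$ deletions. We conclude that
\begin{equation}\label{count}
\cN_1\le(\ln N)^{O(1)}\,\#\{\text{failures (a), (c)}\}
+\#\{\text{failures (b)}\}+\#\{\text{edges on short cycles}\}.
\end{equation}
The same bound holds for $\cN_2$ after adding the failures (d).

For Theorem~\ref{stair}, call an edge \emph{weak} if $sD(t_e\|0)<1$. There are
$(\phi(s)+o(1))N$ weak edges w.h.p. If all values in $\cJ$ are weak, take
$x>1$, so that the output is zero. Otherwise choose $x$ with $sD(x\|0)>1$ and
below $|t_e|$ for all values that are not weak. Apart from failures (b) and (d)
on weak edges, which cost at most one error per weak edge, all the exponents in
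(a)--(d) are below one. Equation~(\ref{count}) gives the upper bound.

For $x=x_s$, both (a) and (b) have exponent at most
$\gamma_{\rm det}(s)+\epsilon$. Markov's inequality and Eq.~(\ref{count}) give
the upper bound of Theorem~\ref{expo}. If $s>s_m^*$, w.h.p.\ there is no
failure relevant to $\cN_m$, so errors are confined to short cycles. The number
of short cycles among the pairs with $l_{ij}=1$ has a Poisson limit. This
proves Theorem~\ref{exact}(ii).

\emph{Loop correction.} Let $s>\max(s_m^*,s_{\rm loop})$. Since
$D(y_1\|0)\ge y_1^2/2$, we can choose $x<\min(x_s,y_1)$ with $sD(x\|0)>2$. We
can also choose $y<y_2$ with $sy^2>2$. Then w.h.p.\ there are no failures (a),
(b), (c) or (e), and for $m=2$ no failures (d). In particular
$\hat G\subseteq G$.

Consider an edge $f$ of a short cycle, other than one fixed edge with the
smallest $|t_e|$. The product $v$ over the other edges of the cycle satisfies
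$|v|\le u|t_f|$. Hence
\[
\Big|\frac{t_f+v}{1+t_fv}\Big|\ge\frac{|t_f|(1-u)}{1-ut_f^2}\ge y_1>x .
\]
So at most one edge of the cycle is missing from $H$. By Eq.~(\ref{weakest}),
at most one is missing from $\hat G$.

A short cycle longer than $K^2+1$ is not pruned, and its edge correlations are
$t_e+O(u^{K^2})$. For large $K$ its edges pass the threshold and are rounded
correctly. Every other short cycle consists of a path $v_0\dots v_n$ of
$\hat G$, with $2\le n\le K^2$, and a closing edge of weight $t_0$. Put
$a=t_{v_0v_1}$, and let $v$ be the product along $v_1\dots v_n$. By (C), up to
$o(1)$,
\[
\hat\Gamma=\frac{(t_0+av)(1+t_0av)-(a+t_0v)(v+t_0a)}{(1+t_0av)^2}
=\frac{t_0(1-a^2)(1-v^2)}{(1+t_0av)^2}.
\]
This is at least $y_2>y$ in absolute value, so the path is flagged.

Conversely, every flagged path shares an edge with a short cycle. Its ball $S$
is therefore connected, contains that whole cycle and lies in $W$. By
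Proposition~\ref{local}, and since attached trees can be summed out, the
marginal on $S$ is the Ising measure with the true couplings inside $S$, up to
$o(1)$. With the correlations of that measure, the cost in step 4 is strictly
convex and minimized at the true couplings. There are finitely many candidates
and $|S|$ is bounded in probability, so step 4 returns the true couplings
w.h.p. This proves Theorem~\ref{exact}(iii).

For part (iv), note that $D(x\|0)\le x^2/[2(1-t_1^2)]$ and
$D(x\|t_1)\le(t_1-x)^2/[2(1-t_1^2)]$ for $0\le x\le t_1$. At $s=s_{\rm det}$ we
have $sD(x_s\|0)=2$ and $sD(x_s\|t_1)=1$. Adding the resulting lower bounds on
$x_s$ and $t_1-x_s$ gives
\[
t_1^2s_{\rm det}\ge(2+\sqrt2)^2(1-t_1^2).
\]
For $t_1\le u\le2/5$ we have $2t_1^2/y_2^2<5.2$ and
$4t_1^2/y_1^2\le\frac{100}9(1-\frac25t_1^2)^2$. Both bounds are below the right
side above. For the second, by convexity it suffices to check $t_1^2=0$ and
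$t_1^2=4/25$.

Finally, computing $\hC$ takes time $O(MN^2)$. By (a), $H$ has $O(N)$ edges in
probability, and step 2 needs one graph search per edge. Step 4 scans $O(N)$
paths and solves a bounded number of problems in time $N^{o(1)}$ each. This
gives the stated running time.

\subsection{Limits for every estimator}

\emph{Theorem~\ref{stair}.} Let $q_e$ be the posterior probability, given the
samples, that the pair $e$ is a weak edge. Let $\tilde q_e$ be the same
probability given also the patterns and all $l_f$ with $f\ne e$. For a weak
edge $e$,
\[
\frac{\tilde q_e}{1-\tilde q_e}=\frac p{1-p}\prod_{a=1}^M
\frac{1+t_e\varepsilon_e^a}{1+t_ec_e},
\]
where $c_e$ is now the correlation with $e$ removed. We have
$C_e=(t_e+c_e)/(1+t_ec_e)$, so (B) gives $c_e=O(\delta_L)$ for regular edges.
By the law of large numbers, the logarithm of these odds is
$[sD(t_e\|0)-1+O(\delta_L)+o(1)]\ln N$. For large $L$ it tends to $-\infty$.
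The number of edges divided by $N$ is uniformly integrable, so
\[
\sum_e\E q_e^2\le\sum_e\E\tilde q_e^2
=\sum_e\E\big[\tilde q_e1_{\{e\text{ is a weak edge}\}}\big]=o(N).
\]
An output with more than $2lN$ nonzero entries has $\cN_1\ge lN$ w.h.p. For the
other outputs, the Cauchy--Schwarz inequality bounds the expected number of
weak edges found by $(2lN\sum_e\E q_e^2)^{1/2}=o(N)$. The remaining weak edges
are misclassified, which gives the lower bound.

\emph{Theorem~\ref{expo}.} We reveal side information that reduces the problem
to $n$ independent tests on disjoint sets of couplings. Given the data, the
unknowns of these tests remain independent. So if each test has Bayes error at
least $q$, the number of errors of any estimator stochastically dominates a
Binomial$(n,q)$ variable. Split the neurons into two fixed halves $\mathcal A$
and $\mathcal B$. In this argument, neighbors and components refer to the pairs
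with $l_{ij}=1$. Each of the three constructions below has $n=\Theta(N)$
w.h.p., by the usual second moment count.

\emph{Detection.} Call $i\in\mathcal A$ free if it is isolated, or if its only
neighbor is some $j\in\mathcal B$ with $|t_{ij}|=t_1$. Reveal the patterns, the
free set, all edges not touching it, and the sampled spins outside it. Summing
out a leaf does not change the law of the other spins, so the attachments of
the free neurons are independent tests. Each free neuron is attached with
probability bounded below. The posterior odds of ``attached to $j$'' against
``isolated'' are
\[
\frac p{1-p}\exp\big[M(J_1\hC_{ij}\sgn t_{ij}-\ln\cosh J_1)\big].
\]
If $j$ is the true neighbor, $\hC_{ij}\sgn t_{ij}$ is an average of $M$
independent signs of mean $t_1$, whatever the revealed spins are. When it is
below $x_s-\delta$, for any fixed $\delta>0$, the odds are less than one and
the Bayes rule errs. Cram\'er's theorem and $\delta\to0$ give
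$q\ge N^{-sD(x_s\|t_1)-o(1)}$.

\emph{Moved end.} Consider components $\{i,j,k\}$ with $i\in\mathcal A$,
$j,k\in\mathcal B$, $l_{jk}=1$, $\xi_j=\xi_k$ and $|t_{ij}|=t_1$, in which $i$
is attached to exactly one of $j$ and $k$. Reveal everything except these
binary choices. The two options are equally likely. By symmetry, their Chernoff
information is minus the logarithm of their Bhattacharyya coefficient
\[
\frac{1+u}2+\frac{1-u}{2\cosh J_1}=e^{-E_{\rm mov}}.
\]
Chernoff's theorem gives $q=N^{-sE_{\rm mov}+o(1)}$.

\emph{Value.} Let $J,J'$ attain $E_{\rm val}$. Consider components formed by
one edge from $i\in\mathcal A$ to $j\in\mathcal B$, with coupling $J$ or $J'$.
Reveal these components and everything else except the vectors $\xi_i$. Both
values have fixed positive prior probability, and Chernoff's theorem gives
$q=N^{-sE_{\rm val}+o(1)}$.

Errors in the first two tests count in $\cN_1$, and errors in all three count
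in $\cN_2$. This proves the lower bound of Theorem~\ref{expo}.
Theorem~\ref{exact}(i) follows, since discarding samples cannot help.
\hfill$\square$

\subsection{Discussion}

Reference~\cite{Huang} works mainly at $l=5$, $P=3$ and $T=1.4$. There
$t_1\simeq0.1419$, $u\simeq0.4041$, $\kappa_{\rm R}\simeq0.68$ and
$\kappa_{\rm SG}\simeq0.28$. Our theorems apply, although $lu\simeq2.02$ is
outside the range of Ref.~\cite{ATHW}. Evaluating the formulas gives staircase
steps at $s\simeq11.9$ and $s_0\simeq99$, and
\[
1/E_{\rm mov}\simeq331,\qquad s_{\rm loop}\simeq550,\qquad
s_1^*=s_2^*=s_{\rm det}\simeq575 .
\]
So exact reconstruction has a sharp threshold at this point too, at
$M\simeq575\ln N$. These constants describe the limit $N\to\infty$, and we make
no claim about their accuracy at the size $N=100$ simulated there.

The role of the fitted power laws is taken here by the explicit choice
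$\lambda=\ln N/M$. The resulting threshold $x_s$ does not vanish as $s$ grows,
but tends to $\ln\cosh J_1/J_1$. For small $t_1$ we have $s_0\simeq2/t_1^2$,
the same expression as the replica limit for the Lasso on regular
graphs~\cite{MOK1}. Removing the last detection errors needs
$s_{\rm det}\simeq(2+\sqrt2)^2/t_1^2$, about $5.8$ times more.

The restriction to the paramagnetic phase cannot simply be dropped. For $P=1$,
Eq.~(\ref{para}) reduces to $lu<1$, and logarithmically many samples fail on
the other side of this line.

\begin{proposition}
Let $P=1$ and $lu>1$. There is $c>0$ such that, if
$M\le\exp(c\ln N/\ln\ln N)$, every estimator has $\cN_1>0$ with probability at
least $1/2-o(1)$.
\end{proposition}

\emph{Proof.} Reveal the pattern and gauge it away, so that all nonzero
couplings equal $b$. Set aside two disjoint sets $\mathcal A,\mathcal A'$ of
$\lfloor N^{3/4}\rfloor$ neurons each, and let $\mathcal B$ be the rest. Call a
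neuron of $\mathcal A'$ a hub if it has at least
$d=\lfloor\ln N/(10\ln\ln N)\rfloor$ neighbors in $\mathcal B$. This has
probability $N^{-1/10+o(1)}$. So w.h.p.\ there are $N^{0.65+o(1)}$ hubs, and
some neuron of $\mathcal A$ has a hub as its only neighbor. Let $i$ be the
first such neuron, $j$ its neighbor, and $k$ another hub chosen uniformly.
Reveal everything except which of $j$ and $k$ is attached to $i$.

The two options are equally likely. For one sample, their laws differ in total
variation by at most $\mu(\sigma_j\ne\sigma_k)$. By the random-cluster
representation and its comparison with independent percolation~\cite{Grimmett},
this is at most the probability that $j$ and $k$ are disconnected when each
edge is kept with probability $u$. The kept edges inside $\mathcal B$ form a
supercritical Erd\H{o}s--R\'enyi graph. For some $\theta>0$ it has a component
of at least $\theta N$ vertices, except with exponentially small
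probability~\cite{OC}. The neighbors of each hub in $\mathcal B$ are uniform
and independent of this graph, so the hub misses that component with
probability at most $(1-\theta u/2)^d$. The expected total variation for $M$
samples is therefore $O(M(1-\theta u/2)^d)$, which vanishes for small $c$.
\hfill$\square$

\section{Conclusion}\label{concl}

Throughout the paramagnetic phase of the sparse Hopfield model, pairwise
correlations are as informative as the full samples, to the accuracy of
Theorems~\ref{stair} and~\ref{expo}. A procedure that inverts no matrix attains
the optimal error exponents from logarithmically many samples. It reconstructs
the network exactly from $O(\ln N)$ samples, with the optimal constant whenever
$s_{\rm loop}\le s_m^*$.

The results assume independent samples and known $l,P,\beta$, and they are
asymptotic. Two questions remain open here. When strong couplings make
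$s_{\rm loop}>s_m^*$, we have not determined whether the bounded number of
errors on short loops can be removed w.h.p.\ between the two values. We have
also not determined the optimal errors in the retrieval and spin glass phases.

\end{document}
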